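\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Kh}{\widehat{\mathbb K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Necessary and sufficient Levi conditions]{Necessary and sufficient Levi conditions for hyperbolic systems with multiplicities and time-dependent coefficients}
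\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical Gevrey index of every weakly hyperbolic system whose coefficients are smooth functions of time. The size, the space dimension, the multiplicities and the lower order terms are arbitrary. The index is read off from the time integral of one function, which is computed algebraically from finitely many derivatives of the coefficients. In particular, we characterise well-posedness in all Gevrey classes. For analytic coefficients we characterise well-posedness in each single Gevrey class and in $C^\infty$, and we show that the index is rational or infinite. Sufficiency comes from a quasi-symmetriser. Necessity comes from a version of Svensson's theorem for differential modules over a non-archimedean field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

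The subject of this paper is the Cauchy problem
\begin{equation}\label{CP}
\left\{\begin{array}{ll}
D_tu=H(t,D_x)u, & (t,x)\in[0,T]\times\R^n,\\
u|_{t=0}=u_0, & x\in\R^n.
\end{array}\right.
\end{equation}
Here $D=-i\partial$, and $H(t,\xi)$ is an $m\times m$ matrix of polynomials in $\xi$ with coefficients in $C^\infty([0,T])$. We suppose that $\deg H_{jk}\le 1+n_j-n_k$ for some integers $n_1,\dots,n_m$. The terms of degree exactly $1+n_j-n_k$ form the principal part $A(t,\xi)$. The choice $n_j=0$ gives all first order systems $H=A(t,\xi)+B(t)$, and the choice $n_j=j$ covers the companion systems of scalar equations of order $m$. Our only further assumption is that
\begin{equation}\label{hyp}
\text{the eigenvalues $\tau_1\le\dots\le\tau_m$ of $A(t,\xi)$ are real for }(t,\xi)\in[0,T]\times\R^n.
\end{equation}
Let $X$ be $C^\infty(\R^n)$ or the Gevrey class $\gamma^s(\R^n)$, in which $\sup_K|\partial^kf|\le C_K^{|k|+1}(k!)^s$ on each compact set $K$. We call \eqref{CP} \emph{well-posed in $X$} if it has a unique solution $u\in C^1([0,T],X)^m$ for every $u_0\in X^m$.

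Garetto and J\"ah \cite{GJ} studied homogeneous first order systems under two additional hypotheses. The first is the condition
\begin{equation}\label{KS}
\tau_i^2+\tau_j^2\le C(\tau_i-\tau_j)^2,\qquad i\ne j,
\end{equation}
of \cite{CO,KS}. The second is a Levi condition on the lower order terms created by the block Sylvester reduction of \cite{DS}. They obtained well-posedness in all Gevrey classes, and in $C^\infty$ when the coefficients are analytic. Other sufficient conditions can be found in \cite{CGOT,GR13,JT} for scalar equations and in \cite{DA,DT,DKS,GR17} for systems. The recent paper \cite{RS} allows dependence on $x$, for smoothly diagonalisable or triangular principal parts.

Conditions that are also necessary are known in special situations. These include constant coefficients \cite{Sv}, constant multiplicities \cite{Ma,TV}, analytic $2\times2$ systems in one space variable \cite{Ni}, and a class of homogeneous scalar equations \cite{CO}. For scalar operators with time-dependent coefficients, the closest work is that of Wakabayashi. He treats operators of second order in \cite{W10}, with a complete characterisation for $n=2$ and analytic coefficients, and triple characteristics in \cite{W25}. We know of no earlier characterisation that allows variable multiplicities of arbitrary order, even for scalar equations. Here we give one, assuming only \eqref{hyp}.

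\subsection{Results and scheme of the proof}

As the $\tau_j$ need not be smooth, we first move them by a bounded amount. Fix a polynomial $q(t,\xi,\tau)$ in $(\xi,\tau)$, monic of degree $m$ in $\tau$, whose coefficients are as regular in $t$ as those of $H$ and whose zeros $\lambda_j(t,\xi)$ are real and satisfy
\begin{equation}\label{reg}
\lambda_{j+1}-\lambda_j\ge c>0,\qquad |\lambda_j-\tau_j|\le C.
\end{equation}
Any such $q$ may be used. Nuij's polynomial $q=(1+\partial_\tau)^{m-1}\det(\tau-A)$ always satisfies \eqref{reg}; see \cite{Nu,W86}.

A \emph{word} $w$ is a sequence of distinct letters from $\{1,\dots,m\}$, and $|w|$ is its length. Define matrices $M_w(t,\xi)$ and $\Gamma_k(t,\xi)$ by
\begin{equation}\label{Mw}
M_\emptyset=I,\qquad M_{wj}=D_tM_w+M_w(H-\lambda_j),\qquad \Gamma_k=\sum_{|w|=k}M_w^*M_w.
\end{equation}
The \emph{Levi function} of the system is
\begin{equation}\label{ell}
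\ell(t,\xi)=\min\Big\{\rho\ge1:\ \Gamma_m\le\sum_{k=0}^{m-1}\rho^{2(m-k)}\Gamma_k\Big\},
\end{equation}
where the inequality is between Hermitian matrices. For a constant homogeneous system, with $\tau_j$ in place of $\lambda_j$, the Cayley--Hamilton theorem gives $\Gamma_m=0$. So $\ell$ measures the failure of that theorem for $D_t-H$. Put
\[
\kappa=\limsup_{|\xi|\to\infty}\frac{\log\int_0^T\ell(t,\xi)\,dt}{\log|\xi|}\ \ge 0.
\]

\begin{theorem}\label{thm1}
Let $H$ have $C^\infty$ coefficients and satisfy \eqref{hyp}, and let $s>1$.
\begin{enumerate}[\quad(i)]
\item If $\int_0^T\ell(t,\xi)\,dt=o(|\xi|^{1/s})$, in particular if $s\kappa<1$, then \eqref{CP} is well-posed in $\gamma^s$.
\item If $s\kappa>1$, then \eqref{CP} is not well-posed in $\gamma^s$.
\end{enumerate}
In particular, \eqref{CP} is well-posed in $\gamma^s$ for all $s>1$ if and only if $\kappa=0$.
\end{theorem}

\begin{theorem}\label{thm2}
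Let $H$ have coefficients analytic on $[0,T]$ and satisfy \eqref{hyp}. Then $\kappa$ is rational, and for $s>1$ the problem \eqref{CP} is well-posed in $\gamma^s$ if and only if $s\kappa<1$. Moreover, the following are equivalent:
\begin{enumerate}[\quad(a)]
\item \eqref{CP} is well-posed in $C^\infty$;
\item \eqref{CP} is well-posed in $\gamma^s$ for all $s>1$;
\item $\int_0^T\ell(t,\xi)\,dt=O(\log|\xi|)$ as $|\xi|\to\infty$.
\end{enumerate}
\end{theorem}

Thus the two hypotheses of \cite{GJ} are replaced by the single condition $\kappa=0$, which cannot be weakened. Neither of those hypotheses is necessary (Example \ref{ex1}).

\begin{remark}
For non-analytic coefficients we do not characterise well-posedness at $s=1/\kappa$, or in $C^\infty$. The size of $\int\ell\,dt$ cannot decide the first question. In Example \ref{ex3} we give two smooth systems with $\int\ell\,dt\asymp|\xi|^{1/3}$, exactly one of which is well-posed in $\gamma^3$. As for the second, the equation of Colombini and Spagnolo \cite{CS} is well-posed in all Gevrey classes by \cite{CJS}, but not in $C^\infty$.
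\end{remark}

The proof has five steps.
\begin{enumerate}[\quad Step 1.]
\item The matrices $\Gamma_k$ define a quasi-symmetriser, and the growth of the associated energy is bounded by $\int\ell\,dt$. This gives sufficiency.
\item If $\ell$ is too large along a sequence of frequencies $\La\omega$, we take Taylor expansions at generic times. They lie in a field, valued by the order of growth in $\La$, on which $D_t$ is bounded.
\item Over this field the system has $m$ \emph{exponents}, which play the role of WKB frequencies. If they are close to the $\lambda_j$, then $\ell$ is small.
\item We follow the exponents along the whole line $\R\omega$. By a convexity argument, either they are close to the $\lambda_j$ at $\La\omega$, or one of them behaves like a fractional power of the frequency at some other scale.
\item A fractional power has a non-real branch, and this produces exponentially growing solutions.
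\end{enumerate}

Several of the ingredients have a history. Energies built from products of first order factors go back to Peyser \cite{Pe}, and the quasi-symmetriser is due to D'Ancona and Spagnolo \cite{DS}. Step 4 is modelled on Svensson's Newton polygon argument for constant coefficients \cite{Sv}, and Step 5 on the instability arguments of \cite{IP,Mi}. The field $\F$ below is Robinson's \cite{LR}. The algebraic lemmas are versions of known results on valued differential fields \cite{ADH}, on the factorisation of twisted polynomials \cite{Ke}, and on the convexity of subsidiary radii \cite{KX}. We prove the versions that we need.

Sections \ref{sec:qs} and \ref{sec:energy} contain Step 1, Section \ref{sec:field} contains Step 2, Section \ref{sec:exp} contains Steps 3 and 4, and Section \ref{sec:below} contains Step 5. The theorems are proved in Section \ref{sec:final}, where the examples are also given. Three algebraic lemmas are deferred to Appendix \ref{app}.

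\section{The quasi-symmetriser}\label{sec:qs}

In this section and the next, $\La=|\xi|\ge2$. Define scalar operators by $P_\emptyset=1$ and $P_{wj}=(D_t-\lambda_j)\circ P_w$. By \eqref{Mw}, every solution of
\begin{equation}\label{ODE}
D_tV=H(t,\xi)V
\end{equation}
satisfies $P_wV=M_wV$. Our quasi-symmetriser is
\[
Q_\rho=\sum_{k=0}^{m-1}\rho^{-2k}\Gamma_k,\qquad\rho\ge1,
\]
so that $\Gamma_m\le\rho^{2m}Q_\rho$ whenever $\rho\ge\ell$. Implicit differentiation and \eqref{reg} give $|\partial_t^k\lambda_j|\le\La^{C_k}$. Hence
\begin{equation}\label{poly}
\|M_w\|\le\La^C,\qquad |v|\le\La^C\sum_{|w|<m}|M_wv|,\qquad 1\le\ell\le\La^C.
\end{equation}
Up to a constant factor, $\ell$ is also the least $\rho\ge1$ such that
\begin{equation}\label{ell2}
|M_wv|\le\sum_{|w'|<m}\rho^{m-|w'|}|M_{w'}v|\qquad\text{for }|w|=m,\ v\in\C^m.
\end{equation}
Multiplying the right-hand side by a constant changes this least value by at most a constant factor.

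We shall use the class of \emph{definable} (globally subanalytic) sets and functions \cite{vdD,DM}. It contains the semi-algebraic sets and the analytic functions on compact cubes. It is stable under Boolean operations and projections, hence also under differentiation and suprema. It has the following properties.
\begin{enumerate}[\quad(D1)]
\item In a definable family of functions of one variable, the number of intervals of monotonicity is uniformly bounded.
\item A definable family of non-empty sets has a definable selection.
\item Near $+\infty$, a definable function of $\La$ is a convergent Puiseux series in $1/\La$, with finitely many positive powers of $\La$.
\end{enumerate}

\begin{lemma}\label{lem:mono}
Let $\eps>0$. For large $\xi$, the interval $[0,T]$ can be divided into $N(\xi)\le C_\eps\La^\eps$ intervals, in the interior of each of which $C^{-1}\tilde\ell\le\ell\le C\tilde\ell$ for a monotone function $\tilde\ell$ of $t$. If the coefficients are analytic, then $\ell$ is definable and one can take $N(\xi)\le C$ and $\tilde\ell=\ell$.
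\end{lemma}

\begin{proof}
The function $\ell$ is a fixed semi-algebraic function of the entries of $H$, the coefficients of $q$ and their $t$-derivatives of order less than $m$. So (D1) settles the analytic case.

In general, divide $[0,T]$ into $O(\La^\eps)$ intervals of length at most $\La^{-\eps}$. On each of them replace $H$ and $q$ by their Taylor polynomials in $t$ of degree $d$. Given $K$, choose $d$ so large that the new $q$ has real simple zeros and the new matrices satisfy $\|\tilde M_w-M_w\|\le\La^{-K}$. This is possible by \eqref{reg}. The bounds \eqref{poly} persist, with exponents independent of $K$. For large $K$ they allow us to absorb the errors in \eqref{ell2}, so the new Levi function $\tilde\ell$ is comparable with $\ell$. It belongs to a semi-algebraic family depending only on $m$ and $d$, and (D1) applies.
\end{proof}

\begin{remark}\label{rem:scalar}
For a scalar operator $L$ of order $m$ one may start \eqref{Mw} from the row $M_\emptyset=(1,0,\dots,0)$. The rows $M_{1\dots k}$, $0\le k<m$, then form a unipotent triangular matrix, so \eqref{poly} still holds. Our proofs use nothing else about the constant matrix $M_\emptyset$. By duality, $\ell$ is now comparable with the least $\rho\ge1$ such that, at the point $(t,\xi)$ and for all $|w|=m$,
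\[
L=P_w+\sum_{|w'|<m}c_{w,w'}P_{w'},\qquad |c_{w,w'}|\le\rho^{m-|w'|}.
\]
Both theorems hold with this $\ell$. In particular, for a given analytic principal part, the analytic lower order terms for which $L$ is well-posed in $C^\infty$ form an affine space, if there are any.
\end{remark}

\subsection{The case $m=2$}
Take $q=\det(\tau-A)-1$. Its zeros are $\frac12\tr A\pm\lambda$, where $\lambda^2=1+\frac14(\tau_2-\tau_1)^2$. Set
\[
H_0=H-\tfrac12\tr A,\qquad Z=D_tH_0+H_0^2-\lambda^2.
\]
The words of length one give $H_0\pm\lambda$, and those of length two give $Z\pm D_t\lambda$. By the parallelogram law, $\ell$ is the least $\rho\ge1$ such that
\begin{equation}\label{m2}
|Zv|^2+|\partial_t\lambda|^2|v|^2\le\rho^2\big(|H_0v|^2+\lambda^2|v|^2\big)+\tfrac12\rho^4|v|^2,\qquad v\in\C^2.
\end{equation}

\section{Energy estimate}\label{sec:energy}

Let $\Phi(t,t';\xi)$ be the fundamental matrix of \eqref{ODE}, and put
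\[
\Omega(\xi)=\log\sup_{t,t'\in[0,T]}\|\Phi(t,t';\xi)\|.
\]

\begin{proposition}\label{prop:energy}
With $N(\xi)$ as in Lemma \ref{lem:mono},
\[
\log\|\Phi(t,t';\xi)\|\le C\Big|\int_{t'}^t\ell(t'',\xi)\,dt''\Big|+CN(\xi)\log\La .
\]
\end{proposition}

\begin{proof}
Let $V$ solve \eqref{ODE}, and let $\rho$ be a constant with $\rho\ge\ell$ on some interval. Consider the energy
\[
E_\rho=(Q_\rho V,V)=\sum_{|w|<m}\rho^{-2|w|}|M_wV|^2.
\]
For each $w$ with $|w|<m$ choose a letter $j$ not in $w$. Then $D_t(M_wV)=\lambda_jM_wV+M_{wj}V$. Since $\lambda_j$ is real, $\big|\partial_t|M_wV|^2\big|\le2|M_wV||M_{wj}V|$. The words $wj$ are distinct, so the Cauchy--Schwarz inequality gives
\[
|\partial_tE_\rho|\le2\rho E_\rho^{1/2}\big(E_\rho+\rho^{-2m}(\Gamma_mV,V)\big)^{1/2}\le3\rho E_\rho .
\]

On each interval of Lemma \ref{lem:mono}, let $\rho(t)$ be the least power of $2$ that is at least $C\tilde\ell(t)$. This is a monotone step function with $\ell\le\rho\le C'\ell$. A jump from $\rho$ to $\rho'$ changes the energy by a factor of at most $\max(\rho/\rho',\rho'/\rho)^{2m}$. By monotonicity, all the jumps in the interval together cost a factor $\La^C$. By \eqref{poly}, passing between $E_\rho$ and $|V|^2$ at the two ends costs another factor $\La^C$. Gronwall's lemma completes the proof.
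\end{proof}

\section{Reduction to a valued differential field}\label{sec:field}

Consider sequences $\La_\nu\to\infty$, $\omega_\nu\in\mathbb S^{n-1}$ and $t_\nu\in[0,T]$; we usually omit the index. Fix a free ultrafilter on $\mathbb N$. The phrase \emph{for most $\nu$} means for all $\nu$ in some member of it. The \emph{order} of a complex sequence $a=(a_\nu)$ is the limit along the ultrafilter
\[
\ord a=\lim\frac{\log|a_\nu|}{\log\La_\nu}.
\]
The sequences of order $<+\infty$, modulo those of order $-\infty$, form a field $\F$. It is algebraically closed, since monic polynomials can be factored term by term. We have $\ord(ab)=\ord a+\ord b$ and $\ord(a+b)\le\max(\ord a,\ord b)$, and non-zero complex numbers have order $0$.

Let $f_\nu$ be smooth functions such that $(f_\nu^{(k)}(t_\nu))_\nu$ has order $<+\infty$ for every $k$. Their Taylor series in $h=t-t_\nu$ define an element of the integral domain $\F[[h]]$. On this ring put $D=-i\partial_h$. For $f\in\F[[h]]$ write $\ord f=\ord f(0)$, and let $\ima f\in\F$ be the class of the imaginary parts of $f(0)$.

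\begin{definition}
Let $\theta\ge0$. A subfield $\K\subset\F[[h]]$ is \emph{$\theta$-admissible} if it is algebraically closed and stable under $D$, if it contains $t$, the powers $\La^\alpha$ with $\alpha\in\Q$, the components of $\omega$ and the $t$-dependent coefficients of $H$ and $q$, and if
\begin{equation}\label{bd}
\ord Df\le\ord f+\theta\qquad\text{for all }f\in\K.
\end{equation}
\end{definition}

Evaluation at $h=0$ is injective on such a field, so $e^{\ord}$ is a non-archimedean absolute value on it. The functions $\lambda_j=\lambda_j(t,\La\omega)$ define zeros of $q$ in $\F[[h]]$, and therefore belong to $\K$. Let $a_1,\dots,a_m\in\K$ be the eigenvalues of $A(t,\omega)$. Their values at $h=0$ are the classes of the $\tau_j(t_\nu,\omega_\nu)$. By \eqref{reg} they can be numbered so that
\begin{equation}\label{aj}
\ord(\La a_j-\lambda_j)\le0.
\end{equation}

\subsection{Smooth coefficients}

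\begin{lemma}\label{lem:smooth}
Let $\La_\nu$ and $\omega_\nu$ be given, and let $S_\nu\subset[0,T]$ have measure $\La_\nu^{-\theta+o(1)}$, where $\theta\ge0$. Then there are $t_\nu\in S_\nu$ for which a $\theta$-admissible field exists.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the ring of sequences of functions generated over $\Q(i)$ by the elements listed in the definition and their derivatives. It is countable. Each $f\in\mathcal R$ satisfies $|f^{(k)}|\le C_k\La^C$, with $C$ independent of $k$. For $\eps,K>0$ consider the set where
\begin{equation}\label{bad}
|f'|>\La^{\theta+\eps}|f|+\La^{-K}.
\end{equation}
Divide $[0,T]$ into $O(\La^{\eps/2})$ intervals of length at most $\La^{-\eps/2}$. On each, a Taylor polynomial $P$ of sufficiently high fixed degree $d$ satisfies $|f-P|+|f'-P'|\le\La^{-K-\theta-\eps}$. Then \eqref{bad} implies $|P'|>\La^{\theta+\eps}|P|$, so $t$ lies within $d\La^{-\theta-\eps}$ of a complex zero of $P$. Thus the set \eqref{bad} has measure $O(\La^{-\theta-\eps/2})=o(|S_\nu|)$.

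A diagonal argument gives $t_\nu\in S_\nu$ such that, for every $f\in\mathcal R$ and all rational $\eps,K>0$, inequality \eqref{bad} fails at $t_\nu$ for large $\nu$. So \eqref{bd} holds on the image of $\mathcal R$ in $\F[[h]]$. An element of this image that vanishes at $h=0$ therefore vanishes together with all its derivatives. Hence the image has a field of fractions $\K_0\subset\F[[h]]$, and \eqref{bd} extends to $\K_0$ by logarithmic differentiation.

An irreducible monic polynomial over $\K_0$ has non-zero discriminant at $h=0$, so it splits in $\F[[h]]$. The elements of $\F[[h]]$ algebraic over $\K_0$ thus form an algebraic closure $\K$ of $\K_0$. By Lemma \ref{lem:alg}, it is stable under $D$ and satisfies \eqref{bd}.
\end{proof}

\subsection{Analytic coefficients}
For the endpoint $s=1/\kappa$ we need a more precise construction.

\begin{lemma}\label{lem:puiseux}
Let the coefficients be analytic. Let $\omega(\La)\in\mathbb S^{n-1}$ and $t_0(\La)$ be convergent Puiseux series in $1/\La$. Let $\theta\ge0$ be rational, and suppose that $t=t_0(\La)+\La^{-\theta}r$ lies in $[0,T]$ for $0\le r\le c$ and large $\La$. Then there is $r_0\in(0,c)$ with the following property. For
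\[
\La_\nu=\nu,\qquad\omega_\nu=\omega(\nu),\qquad t_\nu=t_0(\nu)+\nu^{-\theta}r_0,
\]
there is a $\theta$-admissible field consisting of formal Puiseux series in $1/\La$. Their non-zero coefficients are holomorphic germs in $r$ that do not vanish at $r_0$.
\end{lemma}

\begin{proof}
The components of $\omega$, the function $t$ and the coefficients of $H$ and $q$ are convergent Puiseux series whose coefficients are analytic functions of $r\in[0,c]$. These functions and their derivatives generate over $\Q(i)$ a countable field $k_0$ of meromorphic functions. Choose $r_0$ that is neither a zero nor a pole of any non-zero element of $k_0$.

Let $k$ consist of the holomorphic germs at $r_0$ that are algebraic over $k_0$. Discriminants and constant terms of minimal polynomials do not vanish at $r_0$. So $k$ is an algebraically closed differential field whose non-zero elements do not vanish at $r_0$. By Puiseux's theorem, the field $\K$ of formal Puiseux series over $k$ is algebraically closed. Taylor expansion in $r-r_0=\La^\theta h$, followed by asymptotic summation in $\La$, embeds $\K$ in $\F[[h]]$. The order of a series is its leading exponent, and $D=-i\La^\theta\partial_r$. This gives \eqref{bd}.
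\end{proof}

\section{Estimates for the exponents}\label{sec:exp}

Fix a $\theta$-admissible field $\K$. Its completion $\Kh$ is again algebraically closed, and $D$ and \eqref{bd} extend to it by continuity. The order of a matrix is the largest order of its entries. For a polynomial $P=\sum p_jX^j$ put $\ord_\beta P=\max_j(\ord p_j+j\beta)$. By Gauss's lemma $\ord_\beta$ is additive on products, so that
\begin{equation}\label{gauss}
\ord_\beta\prod_j(X-\mu_j)=\sum_j\max(\beta,\ord\mu_j).
\end{equation}
Write $P\sim_\beta Q$ if $\ord_\beta(P-Q)<\ord_\beta P$. In that case reduction to the residue field shows that the zeros of order $\beta$ of $P$ and $Q$ agree, modulo elements of smaller order.

We identify $P$ with the operator $\sum p_jD^j$. Composition is denoted by $\circ$, and powers of $D-\mu$ are compositions. The Leibniz formula $P\circ Q=\sum_k\frac1{k!}\partial_X^kP\cdot D^kQ$, in which $D^k$ acts on the coefficients of $Q$, gives
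\begin{equation}\label{leib}
\ord_\beta(P\circ Q-PQ)\le\ord_\beta P+\ord_\beta Q-(\beta-\theta),\qquad\beta\ge\theta.
\end{equation}

\subsection{Step 3: The exponents and the Levi function}

Let $U$ be an $m\times m$ matrix over $\K$. On row vectors $e\in\Kh^m$ put $\nabla e=De+eU$, so that $D(eV)=(\nabla e)V$ when $DV=UV$. A \emph{submodule} is a subspace invariant under $\nabla$. In the basis formed by the rows of an invertible matrix $G$, the operator $\nabla$ has the matrix
\[
U_G=(DG+GU)G^{-1},\qquad\text{with}\quad\tr U_G=\tr U+\frac{D\det G}{\det G}.
\]
So the trace does not depend on the basis, modulo elements of order at most $\theta$.

Fix a composition series of $(\Kh^m,\nabla)$. For each simple factor, of dimension $k$ say, choose $\mu\in\K$ such that $k\mu$ equals the trace on that factor modulo elements of order at most $\theta$. Count $\mu$ with multiplicity $k$. The resulting $\mu_1,\dots,\mu_m$ are the \emph{exponents} of $U$. With the same composition series, $U_G$ has the same exponents, and $U-\phi$ has the exponents $\mu_j-\phi$ for $\phi\in\K$. By Lemma \ref{lem:simple}, each element of a simple factor is annihilated by an operator
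\begin{equation}\label{block}
(D-\mu)^k+\sum_{j=1}^kc_j(D-\mu)^{k-j},\qquad\ord c_j\le j\theta.
\end{equation}

\begin{proposition}\label{prop:exp}
\leavevmode
\begin{enumerate}[\quad(i)]
\item Each $e\in\Kh^m$ is annihilated by a composition $L_e$ of operators \eqref{block}, one for each simple factor. For $\beta>\theta$ we have $L_e\sim_\beta\prod(X-\mu_j)$.
\item For each $\eps>0$ there is $G\in GL_m(\K)$ with $U_G=\diag(\mu_j)+R$ and $\ord R\le\theta+\eps$.
\item If $\ord U\le d$ and $d\ge\theta$, then $\ord\mu_j\le d$ for all $j$, and
\[
\ord_d\Big(\det(X-U)-\prod(X-\mu_j)\Big)\le md-\frac{d-\theta}m .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) An operator \eqref{block} for the top factor maps $e$ into the next submodule of the series, and we continue downwards. The second assertion follows from \eqref{leib}.

(ii) Take a rational $\alpha\in[\theta,\theta+\eps]$. In each simple factor use the basis $\La^{-j\alpha}(\nabla-\mu)^je$, $0\le j<k$, with any $e\ne0$. By \eqref{block}, the matrix of $\nabla-\mu$ in this basis has order at most $\alpha$. Lifting these bases gives a block triangular matrix. Multiplying the successive groups of basis vectors by suitable powers of $\La$ makes the off-diagonal blocks of order at most $0$. Finally, approximate $G$ by a matrix over $\K$.

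(iii) Gaussian elimination, with a largest entry as pivot, gives a basis adapted to the series with $\ord G\le0$ and $\det G=\pm1$. Then $U_G$ is block triangular, has order at most $d$, and differs from $GUG^{-1}$ by a matrix of order at most $\theta$. Let $U'$ be a diagonal block, with size $k$ and exponent $\mu$. Taking its trace gives $\ord\mu\le d$.

Let $e$ be a basis vector of the corresponding factor. By \eqref{block}, $(\nabla-\mu)^ke$ has order at most $\theta+(k-1)d$. By \eqref{bd}, so does $(\nabla-\mu)^ke-e(U'-\mu)^k$. Hence $\ord(U'-\mu)^k\le\theta+(k-1)d$. Every eigenvalue of $U'$ therefore differs from $\mu$ by an element of order at most $d-(d-\theta)/k$, and the estimate follows.
\end{proof}

\begin{proposition}\label{prop:levi}
Let $\beta\ge\theta$. Suppose that the exponents of $H(t,\La\omega)$ can be numbered so that $\ord(\mu_j-\lambda_j)\le\beta$ for all $j$. Then $\ord\ell(t_\nu,\La_\nu\omega_\nu)\le\beta$.
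\end{proposition}

\begin{proof}
For $I\subset\{1,\dots,m\}$, let $\mathcal L(I)$ be the set of operators $\sum c_wP_w$, summed over the words with letters in $I$ and $|w|<|I|$, such that $\ord c_w\le(|I|-|w|)\beta$. Let $w,w'$ be orderings of disjoint sets $I,I'$. The rule $(D-\lambda_j)\circ c=c(D-\lambda_j)+Dc$ and \eqref{bd} give
\[
\big(P_w+\mathcal L(I)\big)\circ\big(P_{w'}+\mathcal L(I')\big)\subset P_{w'w}+\mathcal L(I\cup I').
\]
Moreover,
\[
[D-\lambda_i,D-\lambda_j]=c\big((D-\lambda_j)-(D-\lambda_i)\big),\qquad c=\frac{D(\lambda_i-\lambda_j)}{\lambda_i-\lambda_j},\quad\ord c\le\theta.
\]
So the set $\mathcal P(I)=P_w+\mathcal L(I)$ does not depend on the ordering $w$ of $I$.

By hypothesis $D-\mu_j\in\mathcal P(\{j\})$. Hence an operator \eqref{block} lies in $\mathcal P(I)$, where $I$ indexes the exponents of its simple factor. It follows that $L_e\in\mathcal P(\{1,\dots,m\})$. Thus for every $e$ and every $w$ of length $m$,
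\[
P_w(\nabla)e=\sum_{|w'|<m}c_{w'}P_{w'}(\nabla)e,\qquad\ord c_{w'}\le(m-|w'|)\beta.
\]
If $e$ is a row of $M_\emptyset$, then $P_w(\nabla)e$ is the corresponding row of $M_w$. Approximate the $c_{w'}$ by elements of $\K$ and put $h=0$. For all $\eps,K>0$ and most $\nu$ we obtain, at $(t_\nu,\La_\nu\omega_\nu)$,
\[
|M_wv|\le C\sum_{|w'|<m}\La^{(m-|w'|)(\beta+\eps)}|M_{w'}v|+\La^{-K}|v|,\qquad v\in\C^m.
\]
The last term is absorbed by \eqref{poly}, and \eqref{ell2} gives the result.
\end{proof}

\subsection{Step 4: Dependence on the frequency}\label{ss:freq}

Fix $i\in\{1,\dots,m\}$ and put
\[
\lambda=\lambda_i/\La,\qquad U(z)=H(t,z\omega)-z\lambda .
\]
This is a polynomial in $z$ with coefficients of order at most $0$. For $z\in\K$ with $Dz=0$, its exponents are $\sigma_j(z)=\mu_j(z)-z\lambda$, where the $\mu_j(z)$ are those of $H(t,z\omega)$.

Every finite-dimensional differential module over a field of characteristic zero with non-zero derivation has a cyclic vector \cite[Chapter 5]{Ke}. So we can choose $e\in\K^m$ such that $e,\nabla e,\dots,\nabla^{m-1}e$ is a basis for $z=\La$. Now regard $z$ as an indeterminate with $Dz=0$. The determinants
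\[
\Delta_I(z)=\det(\nabla^ke)_{k\in I},\qquad I\subset\{0,1,2,\dots\},\quad|I|=m,
\]
are polynomials in $z$, and $\Delta=\Delta_{\{0,\dots,m-1\}}$ does not vanish at $\La$. By Cramer's rule, the monic operator of order $m$ annihilating $e$ is
\[
L=\frac{\cW(X,z)}{\Delta(z)},\qquad\cW=\sum_{j=0}^mW_j(z)X^j,\qquad W_j\in\K[z],\quad W_m=\Delta .
\]
For a constant $z\in\K$ with $\Delta(z)\ne0$, this operator specialises to $L_e$. By Proposition \ref{prop:exp}(i),
\begin{equation}\label{spec}
\cW(X,z)\sim_\beta\Delta(z)\prod_j\big(X-\sigma_j(z)\big),\qquad\beta>\theta .
\end{equation}

For $\alpha\in\R$, give $\K(z)$ the Gauss valuation $\ord\sum c_kz^k=\max(\ord c_k+k\alpha)$. It satisfies \eqref{bd}. Let $\beta_1(\alpha)\ge\dots\ge\beta_m(\alpha)$ be the orders of the zeros of the polynomial $L$ for this valuation, and put
\[
F(\alpha,\beta)=\ord_\beta L=\sum_j\max\big(\beta,\beta_j(\alpha)\big).
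\]
The $\beta_j$ are the slopes of the Newton polygon of $L$. So each of them is either identically $-\infty$, or continuous and piecewise linear, with finitely many pieces and rational slopes.

Call $\alpha\in\Q$ \emph{regular} if each non-zero $W_j$ has a unique monomial of largest order for this valuation. All but finitely many $\alpha\in\Q$ are regular. For regular $\alpha$ and $z=\pm\La^\alpha$, the values $W_j(z)$ have the Gauss orders. Then \eqref{gauss} and \eqref{spec} give, after renumbering,
\begin{equation}\label{regular}
\max\big(\ord\sigma_j(z),\theta\big)=\max\big(\beta_j(\alpha),\theta\big).
\end{equation}

\begin{lemma}\label{lem:F}
\leavevmode
\begin{enumerate}[\quad(i)]
\item $F$ is convex on $\R\times[\theta,\infty)$.
\item For $\beta>\theta$ we have $\sum_j\max\big(\beta,\ord(\mu_j(\La)-\lambda_i)\big)\le F(1,\beta)$.
\item For $\alpha\ge0$ we have $\beta_j(\alpha)\le\max(\alpha,\theta)$. As $\alpha\to\infty$, $\max(\beta_j(\alpha),\theta)-\alpha$ tends to $c_j$, where $c_1\ge\dots\ge c_m\ge-\infty$ are the orders of the elements $a_k-\lambda$.
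\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:det} over $\K(z)$. The left-hand side of \eqref{det} is a maximum of affine functions of $(\alpha,\beta)$. Dividing by $N$ and letting $N\to\infty$ shows that $F(\alpha,\beta)-m\beta$ is a limit of convex functions for $\beta>\theta$. With continuity, this proves (i).

Next apply Lemma \ref{lem:det} over $\K$, with $z=\La$. The order of $\Delta_I(\La)$ is at most the Gauss order of $\Delta_I$ for $\alpha=1$, and $\Delta(\La)\ne0$. The same limit therefore gives $\ord_\beta(L|_{z=\La})\le F(1,\beta)$. By \eqref{gauss} and \eqref{spec}, this is (ii).

For (iii), let $\alpha\ge0$ be regular and $z=\La^\alpha$. Conjugation by the constant matrix $\diag(z^{n_j})$ turns $U(z)$ into $z(A(t,\omega)-\lambda)$ plus a matrix of order at most $0$. Use Proposition \ref{prop:exp}(iii) with $d=\max(\alpha,\theta)$. It gives $\ord\sigma_j(z)\le d$, and it shows that the coefficients of $\prod(X-\sigma_j(z)/z)$ converge to those of $\prod(X-a_k+\lambda)$ as $\alpha\to\infty$. The orders of the zeros converge as well. Now use \eqref{regular} and the continuity of the $\beta_j$.
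\end{proof}

Let $\cZ$ be the union of all closed linear pieces of the graphs $\beta=\beta_j(\alpha)$, $\alpha\ge0$, whose slope is \emph{not an integer}. The union is taken over all $j$ and all choices of $i$. Thus $\cZ$ consists of finitely many segments and half-lines. The next proposition is the analogue of Svensson's theorem.

\begin{proposition}\label{prop:sv}
Let $g$ be a convex piecewise linear function on $[0,\infty)$, with $g(0)=\theta$ and finitely many slopes, all in $(0,1)$. If $\cZ\subset\{\beta\le g(\alpha)\}$, then
\[
\ord\ell(t_\nu,\La_\nu\omega_\nu)\le g(1).
\]
\end{proposition}

\begin{proof}
Fix $i$ and put $f_j=\max(\beta_j,g)$. For each $k$,
\[
f_1(\alpha)+\dots+f_k(\alpha)=\min_{\beta\ge g(\alpha)}\big(F(\alpha,\beta)-(m-k)\beta\big),
\]
the minimum being attained at $\beta=f_k(\alpha)$. Since $F$ and $g$ are convex, this sum is convex in $\alpha$. We show by induction on $k$ that
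\begin{equation}\label{fk}
f_k(\alpha)=\max\big(\alpha+c_k,\,g(\alpha)\big).
\end{equation}

Near a point where $f_k>g$, the functions $f_1,\dots,f_{k-1}$ also exceed $g$. They are affine there by the inductive hypothesis, so $f_k$ is convex near that point. At a point where $f_k=g$, the slope of $f_k$ cannot decrease, because $f_k\ge g$ and $g$ is convex. Hence $f_k$ is convex.

By Lemma \ref{lem:F}(iii), $f_k(0)=g(0)$ and $g\le f_k\le\max(\alpha,g)$. So all slopes of $f_k$ lie in $(0,1]$. Where $f_k>g$ they are integers, by the hypothesis on $\cZ$, and hence equal to $1$. Therefore $f_k=\max(\alpha+c,g)$ for some $c\ge-\infty$. Lemma \ref{lem:F}(iii) gives $c=c_k$, and \eqref{fk} is proved.

Write $\mu_j=\mu_j(\La)$. From \eqref{fk}, \eqref{aj} and Lemma \ref{lem:F}(ii) we obtain, for every $i$ and every $\beta\ge g(1)$,
\[
\psi_i(\beta):=\sum_j\max\big(\beta,\ord(\mu_j-\lambda_i)\big)-\sum_j\max\big(\beta,\ord(\lambda_j-\lambda_i)\big)\le0 .
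\]
The right derivative of $\psi_i$ at $\beta$ is the number of $\mu_j$ in the disc $\{f:\ord(f-\lambda_i)\le\beta\}$, minus the number of $\lambda_j$ in it.

All $\psi_i$ vanish for large $\beta$. Let $\beta_*\ge g(1)$ be minimal such that they all vanish on $[\beta_*,\infty)$, and suppose $\beta_*>g(1)$. Just below $\beta_*$ every $\psi_i$ has non-negative slope, so each disc contains at least as many $\mu_j$ as $\lambda_j$. These discs are disjoint or equal, and together they contain all $m$ of the $\lambda_j$. So equality holds for each disc, and the $\psi_i$ vanish just below $\beta_*$, a contradiction.

Thus $\beta_*=g(1)$, and at this level each disc contains equally many $\mu_j$ and $\lambda_j$. Proposition \ref{prop:levi} now applies with $\beta=g(1)$.
\end{proof}

\section{Estimates from below}\label{sec:below}

We first show that the points of $\cZ$ give rise to non-real exponents.

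\begin{lemma}\label{lem:nonreal}
Consider the points $(\alpha,\beta)\in\cZ$ with $\alpha>0$ rational and $\beta>\theta$. For all but finitely many of them there is $c\in\Q\setminus\{0\}$ such that $H(t,c\La^\alpha\omega)$ has an exponent $\mu$ with $\ord\ima\mu=\beta$. For the field of Lemma \ref{lem:puiseux} there are no exceptions.
\end{lemma}

\begin{proof}
Let the point lie on a piece of slope $l/d$, in lowest terms, with $d\ge2$. We use the notation of Section \ref{ss:freq} for the corresponding $i$. Since $\lambda$ is real, $\ima\mu_j(z)=\ima\sigma_j(z)$ for real $z$. Call a monomial $c_{jk}X^jz^k$ of $\cW$ \emph{dominant} at $(\alpha,\beta)$ if $\ord c_{jk}+j\beta+k\alpha$ is maximal.

Apart from finitely many points, $\alpha$ is regular and the set of dominant monomials is locally constant along the piece. The pairs $(j,k)$ of any two dominant monomials then differ by an integer multiple of $(d,-l)$. Put
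\[
(\zeta,\epsilon)=(e^{2\pi i/d},1)\quad\text{if }d\ge3,\qquad(\zeta,\epsilon)=(i,-1)\quad\text{if }d=2.
\]
In both cases $\zeta^d\epsilon^{-l}=1$. So for $z=\La^\alpha$ we have $\cW(\zeta X,\epsilon z)\sim_\beta\zeta'\cW(X,z)$ for some root of unity $\zeta'$. By \eqref{regular}, $U(z)$ has an exponent $\sigma$ of order $\beta$. By \eqref{spec}, $U(\epsilon z)$ has an exponent $\sigma'$ with $\ord(\sigma'-\zeta\sigma)<\beta$. As $\zeta$ is not real, one of $\ima\sigma$ and $\ima\sigma'$ has order $\beta$.

Now let $\K$ be the field of Lemma \ref{lem:puiseux}, and take any of the points considered. All orders are rational, so $\beta\in\Q$. Let $\cW_0(X,Y)\in\C[X,Y]$ be the value at $r_0$ of the leading coefficient of the Puiseux series $\cW(\La^\beta X,\La^\alpha Y)$. It is formed by the monomials dominant at $(\alpha,\beta)$. Those that remain dominant along an adjacent part of the piece form a side of the Newton polygon of $\cW_0$, with direction $(d,-l)$.

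By Puiseux's theorem, the curve $\cW_0=0$ has branches $X=\gamma Y^{l/d}(1+o(1))$ with $\gamma\ne0$, either as $Y\to0$ or as $Y\to\infty$. All determinations of $Y^{l/d}$ occur, and for one sign of $Y\in\R$ one of the numbers $\gamma Y^{l/d}$ is not real. So we can choose a rational $c\ne0$ with $\Delta(c\La^\alpha)\ne0$ such that $\cW_0(\cdot,c)$ is a non-zero polynomial with a non-real zero $X_0$. By \eqref{spec}, $U(c\La^\alpha)$ has an exponent whose leading term at $r_0$ is $X_0\La^\beta$.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that on an interval $J\subset[0,T]$ the substitution $Y=G(t)V$ turns \eqref{ODE} into $D_tY=(\diag(\mu_j(t))+R(t))Y$, and that $\|G^{\pm1}\|\le C_0$. Suppose also that there are real constants $g_j$, with $\gamma=\max|g_j|>0$, such that
\[
\max_j|\ima\mu_j+g_j|+\|R\|\le\frac\gamma{4m}\qquad\text{on }J.
\]
Then $\Omega(\xi)\ge\frac12\gamma|J|-2\log C_0$.
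\end{lemma}

\begin{proof}
After renumbering and reversing time if necessary, we may assume $g_1=\gamma$. Choose $g\in[\gamma/2,\gamma)$ at distance at least $\gamma/(4m)$ from all $g_j$, and put $f=\sum\sgn(g_j-g)|Y_j|^2$. Then
\[
f'-2gf\ge2\sum|g_j-g||Y_j|^2-\frac\gamma{2m}|Y|^2\ge0 .
\]
The solution equal to $(1,0,\dots,0)^T$ at the start of $J$ therefore satisfies $|Y|^2\ge f\ge e^{\gamma|J|}$ at the end of $J$.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $z=c\La^\alpha$ with rational $c\ne0$ and $\alpha>0$. Suppose that $H(t,z\omega)$ has an exponent with $\ord\ima\mu=\beta>\theta$. Then, for every $\eps>0$, we have $\Omega(z\omega)\ge\La^{\beta-\theta-\eps}$ for most $\nu$. For the field of Lemma \ref{lem:puiseux}, $\Omega(z\omega)\ge c'\La^{\beta-\theta}$ for some $c'>0$ and all large $\La$.
\end{proposition}

\begin{proof}
Let $0<4\eps<\beta-\theta$. By Proposition \ref{prop:exp}(ii) we have over $\K$
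\begin{equation}\label{gauge}
DG+GH=(\diag(\mu_j)+R)G,\qquad\ord R\le\theta+\eps .
\end{equation}
By \eqref{bd}, the coefficient of $h^k$ in any $f\in\K$ has order at most $\ord f+k\theta$. Truncate $G$, $G^{-1}$, $\mu_j$ and $R$ at degree $d$ in $h$, and choose sequences representing their coefficients. This gives sequences of polynomials in $t$.

Let $J_0\subset[0,T]$ be an interval of length $\La^{-\theta-\eps}$ with endpoint $t_\nu$. For most $\nu$, the identities \eqref{gauge} and $GG^{-1}=I$ hold on $J_0$ up to errors $O(\La^{C-d\eps})$, where $C$ does not depend on $d$. By Taylor's formula, this remains true with the actual matrix $H(t,z\omega)$. Fix $d$ large. On $J_0$ we then have a substitution as in Lemma \ref{lem:cone}, with $C_0\le\La^C$ and with a remainder of norm at most $\La^{\theta+2\eps}$.

The functions $\ima\mu_j$ are polynomials of degree at most $d$. Their largest modulus $\gamma$ on $J_0$ is at least $\La^{\beta-\eps}$. Let $-g_j$ be their values at a point where this maximum is attained. By Markov's inequality, they differ from these values by at most $\gamma/(8m)$ on a subinterval $J$ of length $c_d|J_0|$. Lemma \ref{lem:cone} gives
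\[
\Omega(z\omega)\ge\tfrac12c_d\La^{\beta-\theta-2\eps}-C\log\La .
\]
Since $\eps$ is arbitrary, the first assertion follows.

For the field of Lemma \ref{lem:puiseux}, truncate $G$, $\mu_j$ and $R$ at a sufficiently negative power of $\La$ instead. The leading coefficient of $\det G$ does not vanish at $r_0$. So on a fixed neighbourhood of $r_0$ we obtain a substitution with $C_0\le\La^C$ and remainder $O(\La^{\theta+\eps})$.

Let $\beta'\ge\beta$ be the largest power of $\La$ whose coefficient in some $\mu_j$ is not real for all real $r$ near $r_0$. The functions $\La^{-\beta'}\ima\mu_j$ converge uniformly near $r_0$ to continuous functions of $r$, not all zero. Hence Lemma \ref{lem:cone} applies on a fixed small $r$-interval, with $\gamma\asymp\La^{\beta'}$ and $|J|\asymp\La^{-\theta}$.
\end{proof}

\section{Well-posedness results}\label{sec:final}

The following criterion of Petrovsky type is classical. We include a proof for the notion of well-posedness used here.

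\begin{lemma}\label{lem:pet}
Problem \eqref{CP} is well-posed in $\gamma^s$, $s>1$, if and only if $\Omega(\xi)=o(|\xi|^{1/s})$. It is well-posed in $C^\infty$ if and only if $\Omega(\xi)=O(\log|\xi|)$.
\end{lemma}

\begin{proof}
Conjugation by $\diag((1+|\zeta|)^{n_j})$ and Gronwall's lemma give $\|\Phi(t,t';\zeta)\|\le Ce^{R|\zeta|}$ for $\zeta\in\C^n$ and some $R>0$. We first deduce a bound on the domain of dependence.

Let $u$ be a smooth solution with $u_0=0$ for $|x|\le3R+1$. Take a cut-off $\chi$ supported in this ball and equal to $1$ for $|x|\le3R$. Then $f=(D_t-H)(\chi u)$ is supported in $|x|\ge3R$. With $\widehat g_k=e^{-|\xi|^2/4k}$, Duhamel's formula reads
\[
(\chi u(t))*g_k=i\int_0^t\big(\Phi(t,t';D_x)g_k\big)*f(t')\,dt'.
\]
Shifting the Fourier integral to $\zeta=\xi+2ikx$ bounds the kernel $\Phi(t,t';D_x)g_k(x)$ by $Ck^{n/2}e^{k(2R^2+2R|x|-|x|^2)}$. This tends to $0$ uniformly for $|x|\ge3R$ as $k\to\infty$, so $u(t,0)=0$. Hence solutions are unique, and $u(t,x)$ depends only on the data within distance $3R+1$ of $x$.

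If $\Omega$ satisfies the stated bound, then $\widehat u=\Phi(t,0;\xi)\widehat u_0$ solves the problem for compactly supported data. A partition of unity gives the general case.

Conversely, assume well-posedness in $\gamma^s$, and let $b>0$. Consider the Banach space of data supported in the unit ball, with the norm $\sup_kb^{-|k|}(k!)^{-s}\|\partial^ku_0\|_\infty$. For each such datum, $\Phi(t,0;\xi)\widehat u_0(\xi)=\widehat u(t,\xi)$ is bounded in $(t,\xi)$. By the uniform boundedness principle, it is bounded by a multiple of the norm. Take $u_0=e^{ix\cdot\xi}\chi(x)v$, where $\int\chi=1$ and $\chi\in\gamma^{s'}$ for some $s'\in(1,s)$. We get
\[
\|\Phi(t,0;\xi)\|\le C_b\exp\big(C(|\xi|/b)^{1/s}\big)\qquad\text{for all }b>0.
\]
In the $C^\infty$ case the same argument gives a polynomial bound. Finally, $\ima\tr H$ is bounded, so $|\det\Phi|$ is bounded below. Hence $\|\Phi(0,t';\xi)\|\le C\|\Phi(t',0;\xi)\|^{m-1}$, and the bound for $\Omega$ follows.
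\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) follows from Proposition \ref{prop:energy}, with $\eps<1/s$ in Lemma \ref{lem:mono}, and from Lemma \ref{lem:pet}.

For (ii), suppose that the problem is well-posed in $\gamma^s$ and that $1/s<\kappa'<\kappa$. There are $\xi_\nu=\La_\nu\omega_\nu$, with $\La_\nu\to\infty$, such that $\int\ell(t,\xi_\nu)\,dt\ge\La_\nu^{\kappa'}$. By \eqref{poly},
\begin{equation}\label{dyadic}
\int_0^T\ell\,dt\le\sum_{0\le k\le C\log\La}2^{k+1}\,\big|\{t:\ell\ge2^k\}\big| .
\end{equation}
So there are $\rho_\nu\in[1,\La_\nu^C]$ for which $S_\nu=\{t:\ell(t,\xi_\nu)\ge\rho_\nu\}$ satisfies $\rho_\nu|S_\nu|\ge\La_\nu^{\kappa'-o(1)}$. After passing to a subsequence, $|S_\nu|=\La_\nu^{-\theta+o(1)}$ with $0\le\theta<\infty$. Choose $t_\nu\in S_\nu$ and $\K$ by Lemma \ref{lem:smooth}. Then
\[
\ord\ell(t_\nu,\xi_\nu)\ge\theta+\kappa'.
\]

On the other hand, $\Omega(c\La^\alpha\omega)=O(\La^{\alpha/s})$ by Lemma \ref{lem:pet}. Lemma \ref{lem:nonreal} and Proposition \ref{prop:growth} then give $\beta\le\theta+\alpha/s$ on a dense subset of $\cZ$, hence on all of $\cZ$. Proposition \ref{prop:sv}, with $g(\alpha)=\theta+\alpha/s$, yields $\ord\ell(t_\nu,\xi_\nu)\le\theta+1/s$. This is a contradiction.
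\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Define
\[
\varphi(\La)=\sup\Big\{|J|\inf_{t\in J}\ell(t,\xi):\ |\xi|=\La,\ J\subset[0,T]\text{ an interval}\Big\}.
\]
By (D1), the sets $\{t:\ell\ge2^k\}$ have a bounded number of components. So \eqref{dyadic} gives
\[
T\le\varphi(\La)\le\sup_{|\xi|=\La}\int_0^T\ell\,dt\le C\varphi(\La)\log\La .
\]
The function $\varphi$ is definable. By (D3) it is asymptotic to a positive multiple of a rational power of $\La$, and the last display shows that this power is $\La^\kappa$. In particular $\kappa\in\Q$.

Lemma \ref{lem:pet} shows that (a) implies (b). If (b) holds, then $\kappa=0$ by Theorem \ref{thm1}, so $\varphi$ is bounded and (c) holds. Finally, (c) implies (a) by Proposition \ref{prop:energy}, with $N(\xi)$ bounded, and Lemma \ref{lem:pet}.

It remains to exclude well-posedness at $s=1/\kappa$ when $0<\kappa<1$. Suppose that $\Omega(\xi)=o(|\xi|^\kappa)$. By (D2) and (D3), there are a direction $\omega(\La)$ and an interval $J(\La)$, with endpoints given like $\omega$ by Puiseux series, such that $|J|\inf_J\ell(\cdot,\La\omega)\ge\varphi(\La)/2$. We have $|J|\asymp\La^{-\theta}$ for a rational $\theta\ge0$. Apply Lemma \ref{lem:puiseux} inside $J$. Then
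\[
\ord\ell(t_\nu,\La_\nu\omega_\nu)\ge\theta+\kappa .
\]

Lemma \ref{lem:nonreal} and the second part of Proposition \ref{prop:growth} give the strict inequality $\beta<\theta+\kappa\alpha$ at every point of $\cZ$ with rational $\alpha>0$. The endpoints of the pieces are rational, and $\beta\le\theta$ at $\alpha=0$ by Lemma \ref{lem:F}(iii). As $\cZ$ has finitely many pieces, there is $\eta\in(0,\kappa)$ such that $\cZ$ lies on or below the graph of the convex function
\[
g(\alpha)=\theta+\kappa\alpha-\eta\min(\alpha,1).
\]
Proposition \ref{prop:sv} gives $\ord\ell(t_\nu,\La_\nu\omega_\nu)\le\theta+\kappa-\eta$, a contradiction.
\end{proof}

\begin{example}\label{ex1}
Let $n=1$, $c\in\R$ and
\[
H=\begin{pmatrix}c&t\\t^3&c\end{pmatrix}\xi .
\]
In \eqref{m2} we have $Z=D_tH_0-1$, $|(D_tH_0)v|\le3|H_0v|/t$ and $|\partial_t\lambda|\le2\lambda/t$. Hence $\ell\le C\min(1/t,|\xi|^{1/2})$, and the problem is well-posed in $C^\infty$. For $c\ne0$ condition \eqref{KS} fails. For $c=0$ the Levi condition of \cite{GJ} fails, since for $m=2$ it requires $\|D_tA\|^2\le C(\tau_1^2+\tau_2^2)$.
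\end{example}

The remaining examples concern the system
\begin{equation}\label{model}
H=\begin{pmatrix}0&\xi\\a(t)\xi+b(t)&0\end{pmatrix},\qquad a\ge0,\quad0\le a'\le C\sqrt a .
\end{equation}
Here $\lambda^2=1+a\xi^2$, $Z=b\xi-1+D_tH$ and $\|D_tH\|\le C\lambda$. Put $\ell_0=\min(|b\xi|/\lambda,|b\xi|^{1/2})$. From \eqref{m2}, using $v=(1,0)^T$ for the lower bound, we get
\begin{equation}\label{l0}
C^{-1}\ell_0\le\ell\le C(1+\ell_0+\partial_t\log\lambda).
\end{equation}
The integral of $\partial_t\log\lambda$ is $O(\log|\xi|)$.

\begin{example}\label{ex2}
Take $a=t^{2k}$ and $b=t^l$ with integers $0\le l<k-1$. Splitting the integral of $\ell_0$ at $t=|\xi|^{-1/(2k-l)}$ gives $\kappa=(k-l-1)/(2k-l)$. Theorem \ref{thm2} thus recovers Ivrii's sharp range $s<(2k-l)/(k-l-1)$ from \cite{Iv}.
\end{example}

\begin{example}\label{ex3}
In \eqref{model} take $a=e^{-4/t}$, and let $b$ be one of
\[
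b_1=t^{-3}e^{-1/t},\qquad b_2=t^{-3}e^{-1/t}e^{i/t^3}.
\]
We claim that $\int\ell\,dt\asymp|\xi|^{1/3}$ in both cases, and that the problem is well-posed in $\gamma^3$ for $b_2$ but not for $b_1$.

Put $\La=|\xi|$ and $r=1/t$. Define $r_*$ by $r_*e^{r_*}=\La^{1/3}$, and let $\ell_*=r_*^2\La^{1/3}$. Then
\[
a\La^2=\ell_*^2e^{-4(r-r_*)},\qquad|b|\La=\ell_*^2(r/r_*)^3e^{-(r-r_*)}.
\]
For fixed $R\ge2$, the interval $J_R=\{t:|r-r_*|\le R\}$ has length $\asymp r_*^{-2}$, and $\ell_0\asymp\ell_*$ on it. Outside $J_R$, use $\ell_0\le|b\xi|^{1/2}$ for $r>r_*$ and $\ell_0\le|b|/\sqrt a$ for $r<r_*$. This gives
\begin{equation}\label{outside}
\int_{[0,T]\setminus J_R}\ell_0\,dt\le3e^{-R/2}\La^{1/3}.
\end{equation}
By \eqref{l0}, the first claim follows.

The component $v=V_1$ satisfies $v''=-(a\xi^2+b\xi)v$. For $b=b_1$ and $\xi=-\La$, we have $-(a\xi^2+b\xi)\ge c\ell_*^2$ when $1\le r-r_*\le2$. Hence $\Omega(-\La)\ge c'\La^{1/3}$, and the problem is not well-posed in $\gamma^3$.

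For $b=b_2$ we use that the coefficients are holomorphic for $\operatorname{Re}t>0$. Join any two points of $J_R$ by a path consisting of two vertical segments of length $\delta=r_*^{-3}$ and a horizontal segment in $J_R-i\delta$. For $t\in J_R$ and $0\le\delta'\le\delta$,
\[
\frac1{t-i\delta'}=r+O(r_*^{-1}),\qquad\ima\frac1{(t-i\delta')^3}=3\delta'r_*^4(1+o(1)).
\]
So $|a\xi^2+b\xi|\le C_R\ell_*^2$ on the vertical segments, which contribute $O(\ell_*\delta+\log\La)$ to $\log\|\Phi\|$. On the horizontal segment the oscillating factor has modulus at most $e^{-2r_*}$. The equation there reads $v''=-a(t)\xi^2(1+O(r_*^{-1}))v$, with $t$ real. The energy $a\xi^2|v|^2+|v'|^2$ shows that this segment contributes $O(\ell_*r_*^{-3}+\log\La)$. Both contributions are $o(\La^{1/3})$.

Outside $J_R$ we use Proposition \ref{prop:energy}, \eqref{l0} and \eqref{outside}. Altogether $\Omega(\xi)\le Ce^{-R/2}\La^{1/3}+o(\La^{1/3})$, with $C$ independent of $R$. Since $R$ is arbitrary, the problem is well-posed in $\gamma^3$.
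\end{example}

\appendix
\section{Auxiliary algebraic results}\label{app}

All fields below have characteristic zero and carry a derivation $D$ and a non-archimedean order function that vanishes on the non-zero integers.

\begin{lemma}\label{lem:alg}
Let $\K$ be an algebraic closure of $\K_0$. If \eqref{bd} holds on $\K_0$, then it holds on $\K$.
\end{lemma}

\begin{proof}
Differentiating minimal polynomials shows that every intermediate field is stable under $D$. Let $\K'$ be a maximal intermediate field on which \eqref{bd} holds, and suppose $\K'\ne\K$. Choose $g\notin\K'$ of least degree $d$ over $\K'$. Polynomials of degree less than $d$ split over $\K'$. So each element of $\K'(g)$ is a product of an element of $\K'$ and of factors $g-a$ with $a\in\K'$. Since \eqref{bd} is preserved under products, we reach a contradiction once we prove it for each $g-a$. We rename this element $g$.

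Let $P$ be the minimal polynomial of $g$, with zeros $g=g_1,g_2,\dots,g_d$. Put
\[
\beta=\min\big(\ord g,\ \min_{j>1}\ord(g_j-g)\big).
\]
There is $b\in\K'$ with $\ord(g-b)\le\beta$. Indeed, if $\beta=\ord g$, take $b=0$. Otherwise $P(g+X)$ has at least two zeros of order at most $\beta$, so $\ord_\beta P(g+X)$ is attained at a power $X^k$ with $k\ge2$. Then $P'(g+X)$ has a zero of order at most $\beta$, and the zeros of $P'$ lie in $\K'$.

Write $P=\sum c_k(X-b)^k$. By \eqref{gauss},
\[
\max_k(\ord c_k+k\beta)=\beta+\sum_{j>1}\ord(g_j-g)=\beta+\ord P'(g).
\]
Differentiating $P(g)=0$ gives $P'(g)D(g-b)=-\sum(Dc_k)(g-b)^k$. Hence $\ord D(g-b)\le\theta+\beta\le\theta+\ord g$. Since $\ord b\le\ord g$, inequality \eqref{bd} holds for $g$.
\end{proof}

\begin{lemma}\label{lem:simple}
Let the field be complete and algebraically closed, and let \eqref{bd} hold. Consider a simple differential module of dimension $k$ whose trace equals $k\mu$ modulo elements of order at most $\theta$. Then each of its elements is annihilated by an operator \eqref{block}.
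\end{lemma}

\begin{proof}
Replacing $\nabla$ by $\nabla-\mu$, we may assume $\mu=0$. Let $e\ne0$. By simplicity, $e,\dots,\nabla^{k-1}e$ is a basis, and the annihilating operator $L=D^k+\sum c_jD^{k-j}$ is not a composition of two operators of positive order. The trace in this basis is $-c_1$, so $\ord c_1\le\theta$.

Suppose that $\beta=\max_j(\ord c_j)/j>\theta$. The zeros of the polynomial $L$ have order at most $\beta$, one of them has order $\beta$, and their sum has smaller order. So they are not all congruent modulo elements of order less than $\beta$. Hence $L=P_0Q_0$ as polynomials, with monic factors of positive degree, such that each zero of $P_0$ differs from each zero of $Q_0$ by an element of order $\beta$.

Measure the pairs $(P,Q)$ with $\deg P<\deg P_0$ and $\deg Q<\deg Q_0$ by
\[
\max(\ord_\beta P-\ord_\beta P_0,\ \ord_\beta Q-\ord_\beta Q_0),
\]
and the polynomials of degree less than $k$ by $\ord_\beta-k\beta$. The linear map $(P,Q)\mapsto P_0Q+PQ_0$ between these spaces is a bijective isometry, because after scaling the resultant of $P_0$ and $Q_0$ has order $0$. The equation $(P_0+P)\circ(Q_0+Q)=L$ can be written
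\[
P_0Q+PQ_0=-PQ-\big((P_0+P)\circ(Q_0+Q)-(P_0+P)(Q_0+Q)\big).
\]
By \eqref{leib}, this is a fixed point equation for a contraction of the ball of pairs of measure at most $\theta-\beta<0$. By completeness it has a solution. So $L$ is a composition, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:det}
Let \eqref{bd} hold. Let $e$ be a cyclic vector of a differential module of dimension $m$, with monic annihilating operator $L$. In a fixed basis put $\Delta_I=\det(\nabla^ke)_{k\in I}$ and $\Delta=\Delta_{\{0,\dots,m-1\}}$. For $\beta>\theta$ and $N\ge m$,
\begin{equation}\label{det}
\max_{\substack{I\subset\{0,\dots,N\}\\|I|=m}}\Big(\ord\Delta_I-\beta\sum_{k\in I}k\Big)=\ord\Delta-\binom m2\beta+(N-m+1)(\ord_\beta L-m\beta).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient rows of the operators $D^j\circ L$, $0\le j\le N-m$, form a basis of the linear relations among $e,\dots,\nabla^Ne$. Let $d_J$ be the maximal minor of this matrix with the set of columns $J\subset\{0,\dots,N\}$. Since $d_{\{m,\dots,N\}}=1$, the duality between the Pl\"ucker coordinates of a subspace and of its annihilator gives $\Delta_I=\pm\Delta\,d_{I^c}$.

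By \eqref{leib}, $D^j\circ L\sim_\beta X^jL$. Hence
\[
\ord d_J+\beta\sum_{k\in J}k\le\sum_{j=0}^{N-m}(j\beta+\ord_\beta L).
\]
Let $a$ be the largest power of $X$ at which $\ord_\beta L$ is attained. For $J=\{a,\dots,a+N-m\}$ equality holds, because the diagonal term of the determinant has larger order than all the others. Substituting $\sum_{k\in I^c}k=\binom{N+1}2-\sum_{k\in I}k$ gives \eqref{det}.
\end{proof}

\end{document}
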